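\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}

\begin{document}

\title{Module Maps into the Injective Envelope via State Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Frank and V.~I.~Paulsen proved that a completely bounded module map from
an $A$-submodule of the injective envelope $I(A)$ into $I(A)$ is
multiplication by an element of $I(A)$ of the same norm. We give a proof that
uses no operator matrices. The scalar Hahn--Banach theorem provides states in
whose GNS representations the map is implemented by a Hilbert space operator,
and an expectation carries this operator back to $I(A)$. The proof only needs
the map to be bounded on columns (or rows), so complete boundedness becomes
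part of the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a unital $C^*$-algebra. Its injective envelope $I(A)$, constructed
by M.~Hamana \cite{Ham}, is rigid: the identity is the only completely
positive map of $I(A)$ into itself that fixes $A$. M.~Frank and V.~I.~Paulsen
\cite[Thm.~2.1]{FP} found the counterpart of this fact for completely bounded
maps. If $E\subseteq I(A)$ is a right $A$-submodule, then every completely
bounded right $A$-module map $\varphi:E\to I(A)$ has the form $\varphi(e)=ye$
with $y\in I(A)$ and $\|y\|=\|\varphi\|_{cb}$. The same holds on the left,
and for bimodule maps $y$ can be chosen central. Their results on module
rigidity, projections and local multipliers are derived from this theorem.

The proof in \cite{FP} uses the off-diagonal technique. One forms an operator
system of $2\times2$ matrices with corners $A$, $E$, $E^*$ and $\C$, and shows
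that the map induced on it by $\varphi$ is completely positive. This map is
extended to $M_2(I(A))$ and split into four corner maps. Rigidity is applied
in one corner, and a multiplicative domain argument then identifies another.
For the complete positivity and the splitting the reader is referred to
V.~I.~Paulsen's book (see \cite{Pa}) and to C.-Y.~Suen \cite{Suen}. Bimodule
maps require a second run with a different operator system. The related
multiplier theory of \cite{BP} also rests on operator systems of $2\times2$
matrices, and these underlie all the proofs known to us.

The proof below does without this apparatus. Every state of $A$ extends to a
state of $I(A)$ in whose GNS representation
$\pi(e)\xi\mapsto\pi(\varphi(e))\xi$ is a bounded operator. The element $y$
is the expectation onto $I(A)$ of the direct sum of these operators. No map
built from $\varphi$ has to be shown completely positive or be extended, and
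no extension or factorization theorem for completely bounded maps is used.
Injectivity is applied once, to the inverse of a $*$-isomorphism. The same
operator settles the bimodule case. The hypothesis is also weaker, since
$\varphi$ is only tested on columns.

The individual devices are classical, and only their assembly into a proof of
this theorem is claimed here. Conjugation by $(a+\varepsilon)^{-1/2}$ turns a
norm estimate for a module map into an order estimate in W.~L.~Paschke
\cite[Thm.~2.8]{Pas}, and it also occurs within the off-diagonal technique.
Domination by a state obtained from the Hahn--Banach theorem goes back to
A.~Pietsch \cite{Pie}; for $C^*$-algebras and module maps see U.~Haagerup
\cite{Haa} and E.~G.~Effros and A.~Kishimoto \cite{EK}. We use the
Hahn--Banach theorem in the manner of S.~Mazur and W.~Orlicz \cite{MO}. The
implementing operator is defined as in R.~G.~Douglas's lemma \cite{Dou}, and
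combining cyclic vectors with the module property is R.~R.~Smith's method
\cite{Sm} for automatic complete boundedness. Lemma~\ref{lem-exp} and the
identification of $A'\cap I(A)$ with the center are standard uses of rigidity
which go back to \cite{Ham}.

\section{State Extensions and Module Maps into $I(A)$}

We abbreviate ``unital completely positive'' to ucp. The algebra $I(A)$ is a
$C^*$-algebra containing $A$ as a unital $C^*$-subalgebra. Besides the
Hahn--Banach theorem and the GNS construction we use three facts. The first
two characterize $I(A)$, see \cite{Ham} or \cite[Ch.~15]{Pa}. The third is
M.-D.~Choi's multiplicative domain theorem, see \cite{Choi} or
\cite[Thm.~3.18]{Pa}.
\begin{itemize}
\item[(I)] A ucp map from a unital $C^*$-subalgebra of $B(H)$ into $I(A)$
has a ucp extension $B(H)\to I(A)$.
\item[(R)] A ucp map $I(A)\to I(A)$ that fixes $A$ pointwise is the identity.
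\item[(M)] If a ucp map $P:C\to C'$ between $C^*$-algebras is multiplicative
on a $C^*$-subalgebra $N$, then $P(zn)=P(z)P(n)$ and $P(nz)=P(n)P(z)$ for all
$z\in C$ and $n\in N$.
\end{itemize}

For a subspace $E\subseteq I(A)$ and a linear map $\varphi:E\to I(A)$ put
\[
 \|\varphi\|_{\col}=\sup\Bigl\{\Bigl\|\sum_i\varphi(e_i)^*\varphi(e_i)
 \Bigr\|^{1/2}:\ e_1,\dots,e_n\in E,\ \sum_i e_i^*e_i\le1\Bigr\}.
\]
Define $\|\varphi\|_{\row}$ likewise, using $e_ie_i^*$ and
$\varphi(e_i)\varphi(e_i)^*$. Both numbers are at most $\|\varphi\|_{cb}$,
because they test $\varphi$ only on matrices with one non-zero column or row.

\begin{lem}\label{lem-state}
Let $E\subseteq I(A)$ be a subspace with $EA\subseteq E$, and let
$\varphi:E\to I(A)$ be a right $A$-module map with $\|\varphi\|_{\col}\le1$.
Then every state $\omega$ of $A$ extends to a state $f$ of $I(A)$ such that
\[
  f(\varphi(e)^*\varphi(e))\le f(e^*e)\qquad\text{for all }e\in E.
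\]
\end{lem}

\begin{proof}
On the self-adjoint part of $I(A)$ define the sublinear functional
\[
  p(x)=\inf\{\omega(a):a\in A_{sa},\ x\le a\}.
\]
Let $u=\sum e_i^*e_i$ and $v=\sum\varphi(e_i)^*\varphi(e_i)$, where
$e_1,\dots,e_n\in E$. Suppose $u\le a\in A_{sa}$, and put
$b=(a+\varepsilon)^{-1/2}\in A$ for $\varepsilon>0$. Then
$\sum(e_ib)^*(e_ib)=bub\le1$, so $bvb=\sum\varphi(e_ib)^*\varphi(e_ib)\le1$,
that is, $v\le a+\varepsilon$. Hence $p(v)\le p(u)$, and
$p(u-v)\ge p(u)-p(v)\ge0$.

Thus $p\ge0$ on the convex cone $D$ of all such differences $u-v$. It follows
that $q(x)=\inf_{d\in D}p(x+d)$ is at least $-p(-x)$, so $q$ is a real-valued
sublinear functional with $q\le p$. By the Hahn--Banach theorem there is a
real-linear functional $f\le q$. Since $p(x)\le0$ for $x\le0$ and $p=\omega$
on $A_{sa}$, the functional $f$ is positive and agrees with $\omega$ on
$A_{sa}$. Since $f(-d)\le q(-d)\le p(0)=0$ for $d\in D$, its complexification
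is the required state.
\end{proof}

\begin{lem}\label{lem-exp}
Let $\pi:I(A)\to B(K)$ be a unital representation, and let $H\subseteq K$ be
a closed $\pi(A)$-invariant subspace on which $A$ acts faithfully. Then there
is a ucp map $P:B(K)\to I(A)$ such that $P(z)=0$ whenever $zH=0$, and
\[
 P(\pi(x))=x,\qquad P(z\pi(x))=P(z)x,\qquad P(\pi(x)z)=xP(z)
\]
for all $x\in I(A)$ and $z\in B(K)$.
\end{lem}

\begin{proof}
Let $V:H\to K$ be the inclusion. By (I), the inverse of the faithful
representation $a\mapsto V^*\pi(a)V$ of $A$ extends to a ucp map
$\Theta:B(H)\to I(A)$. Put $P(z)=\Theta(V^*zV)$. Then $P\circ\pi$ fixes $A$,
so it is the identity by (R). In particular $P$ is multiplicative on
$\pi(I(A))$, and (M) applies.
\end{proof}

We can now prove \cite[Thm.~2.1]{FP}. In the statement there, $\varphi$ is
assumed to be completely bounded.

\begin{thm}\label{thm-main}
Let $E\subseteq I(A)$ be a subspace with $EA\subseteq E$, and let
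$\varphi:E\to I(A)$ be a right $A$-module map with
$\|\varphi\|_{\col}<\infty$. Then there is $y\in I(A)$ with
\[
 \varphi(e)=ye\quad(e\in E),\qquad
 \|y\|=\|\varphi\|_{\col}=\|\varphi\|_{cb}.
\]
If $AEA\subseteq E$ and $\varphi$ is a bimodule map, such a $y$ can be chosen
in the center of $I(A)$.

Consequently $\varphi$ has a right $A$-module extension $\psi:I(A)\to I(A)$
with $\|\psi\|_{cb}=\|\varphi\|_{cb}$. If some element of $E$ is invertible
in $I(A)$, then $y$ is unique, and $\psi$ is the only completely bounded right
$A$-module extension of $\varphi$ to $I(A)$.

The same statements hold for left modules, with $\varphi(e)=ey$ and with
$\|\varphi\|_{\row}$ in place of $\|\varphi\|_{\col}$.
\end{thm}

\begin{proof}
We may assume $\|\varphi\|_{\col}=1$. For each state $\omega$ of $A$ choose
an extension as in Lemma~\ref{lem-state}. Let $\pi:I(A)\to B(K)$ be the
direct sum of the GNS representations of these extensions, with cyclic vectors
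$\xi_\omega$. The lemma says that
$\|\pi(\varphi(e))\xi_\omega\|\le\|\pi(e)\xi_\omega\|$. The subspaces
$\pi(I(A))\xi_\omega$ are mutually orthogonal, so
\[
   T\,\pi(e)\xi_\omega=\pi(\varphi(e))\xi_\omega
\]
defines a contraction on the closed span $L$ of the subspaces
$\pi(E)\xi_\omega$. Put $T=0$ on $L^\perp$.

Let $H$ be the closed span of the subspaces $\pi(A)\xi_\omega$. The algebra
$A$ acts faithfully on $H$, because $\|\pi(a)\xi_\omega\|^2=\omega(a^*a)$.
Replacing $e$ by $ea$ in the definition of $T$ shows that
$T\pi(e)=\pi(\varphi(e))$ on $H$. With $P$ as in Lemma~\ref{lem-exp} and
$y=P(T)$, we obtain
\[
   \varphi(e)=P(\pi(\varphi(e)))=P(T\pi(e))=ye .
\]
Moreover $\|y\|\le1=\|\varphi\|_{\col}\le\|\varphi\|_{cb}\le\|y\|$.

In the bimodule case $L$ reduces $\pi(A)$, and replacing $e$ by $ae$ in the
definition of $T$ shows that $T\pi(a)=\pi(a)T$. Applying $P$ gives $ya=ay$.
The $C^*$-algebra $A'\cap I(A)$ is spanned by its unitaries $w$, and each of
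these is central by (R) applied to $x\mapsto w^*xw$. So $y$ is central.

For the extension take $\psi(x)=yx$. If $e\in E$ is invertible, then
$y=\varphi(e)e^{-1}$. By the case $E=I(A)$, any completely bounded right
module extension of $\varphi$ is a left multiplication, and so equals $\psi$.
For left modules, apply what has been proved to the map
$x\mapsto\varphi(x^*)^*$ on $\{e^*:e\in E\}$, whose column norm is
$\|\varphi\|_{\row}$.
\end{proof}

\begin{cor}[Rigidity]\label{cor-rigid}
Let $E$ and $\varphi$ be as in Theorem~\ref{thm-main}. If $1\in E$ and
$\varphi(1)=1$, then $\varphi(e)=e$ for all $e\in E$.
\end{cor}

\begin{proof}
We have $y=\varphi(1)=1$.
\end{proof}

\section{Projections and Local Multiplier Algebras}

For completeness we record how the two principal applications in \cite{FP}
follow. The deductions are essentially those of \cite{FP}, except that
Lemma~\ref{lem-exp} now supplies the uniqueness of multipliers. The first
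application is stated there for completely bounded projections.

\begin{cor}
Let $A\subseteq B(H)$ be a unital $C^*$-subalgebra. If there is a right
$A$-module projection $Q$ of $B(H)$ onto $A$ with $\|Q\|_{\col}<\infty$, then
$A$ is injective.
\end{cor}

\begin{proof}
By W.~B.~Arveson's extension theorem \cite[Thm.~7.5]{Pa}, the inclusion of $A$
into $B(H)$ extends to a ucp map $\theta:I(A)\to B(H)$, and $\theta$ is an
$A$-bimodule map by (M). Corollary~\ref{cor-rigid} shows that $Q\circ\theta$
is the identity of $I(A)$. Its range is $A$, so $A=I(A)$.
\end{proof}

A closed two-sided ideal $J$ of $A$ is \emph{essential} if $a\in A$ and $aJ=0$
imply $a=0$. The local multiplier algebra $M_{loc}(A)$ is the direct limit of
the multiplier algebras $M(J)\supseteq A$ of the essential ideals, the
connecting maps being given by restriction to smaller ideals \cite{AM}.

\begin{cor}
There is a $*$-monomorphism of $M_{loc}(A)$ into $I(A)$ that fixes $A$. The
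same is true of every finite iterate $M_{loc}(\cdots M_{loc}(A)\cdots)$.
\end{cor}

\begin{proof}
Let $J$ be an essential ideal. Take a faithful unital representation
$\pi:I(A)\to B(K)$, and let $H$ be the closed span of $\pi(J)K$. Then $H$ is
$\pi(A)$-invariant and $A$ acts faithfully on it. If $x\in I(A)$ and $xJ=0$,
then $\pi(x)H=0$, so $x=P(\pi(x))=0$ by Lemma~\ref{lem-exp}.

Together with Theorem~\ref{thm-main}, this shows that for each $m\in M(J)$
there is exactly one $y_m\in I(A)$ with $y_mj=mj$ for all $j\in J$, and that
$\|y_m\|\le\|m\|$. By uniqueness, $m\mapsto y_m$ is a homomorphism that fixes
$A$ and is compatible with restriction to smaller essential ideals. It is
injective, since $y_m=0$ gives $mJ=0$. It preserves adjoints, since a unital
contraction between $C^*$-algebras is positive. These $*$-monomorphisms are
isometric, and so they induce a $*$-monomorphism of the direct limit.

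Finally, (I) and (R) remain true when $A$ is replaced by its overalgebra
$M_{loc}(A)\subseteq I(A)$, with the same ambient algebra $I(A)$. No other
property of the inclusion $A\subseteq I(A)$ has been used, so the argument can
be repeated.
\end{proof}

\end{document}
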